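# Linearization and its limits in the coarse geometry of operator spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braga proved that the spaces $(R,C)_\theta$ are pairwise incomparable under almost complete coarse embeddability of bounded subsets. We show that this embeddability is equivalent to a condition on matrix unit spheres alone, and we determine it completely for homogeneous operator space structures on $\ell_2$. We then construct a Hilbertian operator space $W$ such that the spaces $(R,C)_\theta\oplus W$ all have equivalent bounded subsets, although none almost completely coarsely embeds into another. We also linearize all almost complete coarse embeddings into spaces complemented in their biduals, and all almost complete Lipschitz embeddings of separable spaces. Finally, we give separable spaces that are globally almost completely coarsely equivalent but not almost completely isomorphic.

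## 1. Introduction

Operator spaces are complex, and "linear" means complex-linear. For a map $f$, put $f_n([x_{ij}])=[f(x_{ij})]$. We write $B_n(X)$ for the closed unit ball of $M_n(X)$, and $\oplus$ for the $\ell_\infty$-sum.

A sequence $f^n:X\to Y$ is an *almost complete coarse embedding* if there are nondecreasing $\rho,\omega:[0,\infty)\to[0,\infty)$, with $\rho(t)\to\infty$, such that
$$\rho(\|x-y\|)\le\|f^n_n(x)-f^n_n(y)\|\le\omega(\|x-y\|)\qquad(n\in\mathbb N,\ x,y\in M_n(X)).\tag{1.1}$$
It is an almost complete *Lipschitz* embedding if one can take $\rho(t)=at$ and $\omega(t)=bt$. It is an almost complete *real-isomorphic* embedding if, in addition, the $f^n$ are real-linear. When the $f^n$ are bijections we speak of an *equivalence*.

The *bounded subsets of $X$ almost completely coarsely embed into $Y$* if there are maps $f^n:nB_1(X)\to Y$ satisfying (1.1) on $nB_n(X)$. The bounded subsets of $X$ and $Y$ are *almost completely coarsely equivalent* if there are bijections $f^n:X\to Y$ such that both they and their inverses have this property.

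Let $H=\ell_2$. Let $\mathfrak H$ be the class of operator space structures on $H$ that are *homogeneous*, meaning that $\|u\|_{cb}=\|u\|$ for all $u\in B(H)$. It contains the row and column spaces $R$ and $C$, the interpolation spaces $(R,C)_\theta$, and $\mathrm{MAX}=\mathrm{MAX}(H)$.

Let $J$ be coordinatewise conjugation on $H$. For $F\in\mathfrak H$, define $\bar F\in\mathfrak H$ by $\|x\|_{M_k(\bar F)}=\|J_kx\|_{M_k(F)}$. The space $F\cap\bar F$ carries the maximum of the two norms. We have $\bar F=F$ for $R$, $C$ and $\mathrm{MAX}$, and by interpolation for $(R,C)_\theta$.

### Previous results

The strongest results I know of are the following.

* Braga [B, Theorem 1.3] showed that the bounded subsets of $(R,C)_\theta$ do not almost completely coarsely embed into $(R,C)_\gamma$ when $\theta\ne\gamma$. For the target $\mathrm{OH}=(R,C)_{1/2}$, he showed that an infinite-dimensional domain must be completely isomorphic to $\mathrm{OH}$ [B, Corollary 1.5].
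* Braga and Chávez-Domínguez [BC2, Theorem 1.7] considered a single map whose amplifications are uniformly bi-Lipschitz on the balls $B_n(X)$. For homogeneous Hilbertian spaces, they showed that such a map preserves the growth rate of the norms of orthonormal columns.
* Braga, Chávez-Domínguez and Sinclair [BCS, Theorems 1.5 and 1.6] linearized almost complete Lipschitz embeddings of a separable space when the embedding is isometric or the target is a dual. They also gave a nonseparable counterexample [BCS, Theorem 1.4].
* Improving [B, Theorem 1.8], Braga and Oikhberg [BO, Theorem 1.4] found separable $X,Y$ with almost completely coarsely equivalent bounded subsets, such that $X$ embeds into $Y$ isomorphically but not almost completely isomorphically. Their construction uses $\ell_1$-sums.

### New results

For $0<a\le b$, consider the following condition. It involves neither continuity nor distances between pairs of points.

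> **(S)** There are maps $f^n:B_1(X)\to Y$ with $f^n(0)=0$ such that $a\le\|f^n_n(x)\|\le b$ whenever $x\in M_n(X)$ has norm one.

**Theorem A.** *Let $X\neq0$ and $Y$ be operator spaces.*

1. *The bounded subsets of $X$ almost completely coarsely embed into $Y$ if and only if (S) holds for some $a,b$. In that case there are maps $h^n$ such that*
$$a\|x-y\|-\tfrac1n\le\|h^n_n(x)-h^n_n(y)\|\le b\|x-y\|+\tfrac1n\qquad(x,y\in nB_n(X)).\tag{1.2}$$
2. *Suppose (S) holds, and either $Y\in\mathfrak H$ or $f^n$ is independent of $n$. Then there is a real-linear $T:X\to Y$ such that*
$$a\|x\|\le\|T_kx\|\le b\|x\|\qquad(k\in\mathbb N,\ x\in M_k(X)).\tag{1.3}$$
3. *If (S) holds, $\dim X=\infty$ and $Y=\bar Y\in\mathfrak H$, then $X$ is completely isomorphic to $Y$, with $d_{cb}(X,Y)\le4b/a$.*
4. *For $E,F\in\mathfrak H$, the bounded subsets of $E$ almost completely coarsely embed into $F$ if and only if $E$ is completely isomorphic to $F$, $\bar F$ or $F\cap\bar F$.*

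Part (3) applies to every $(R,C)_\gamma$ and contains both rigidity results of [B] quoted above. Part (2) strengthens the conclusion of [BC2, Theorem 1.7] to a complete real-linear embedding, for arbitrary operator spaces.

**Theorem B.** *Let $(f^n)$ be an almost complete coarse embedding of $X$ into $Y$. Assume one of the following:*

1. *$Y$ is complemented in $Y^{**}$ as a Banach space;*
2. *$X$ is separable and $(f^n)$ is an almost complete Lipschitz embedding.*

*Then there is an almost complete real-isomorphic embedding of $X$ into $Y$. If the $f^n$ are surjective, it can be chosen to be an equivalence.*

Both cases extend [BCS, Theorem 1.6]. Case (1) removes separability and the Lipschitz hypothesis. Case (2) removes every hypothesis on the target. The Banach space analogue of case (2) is false, since by Aharoni's theorem every separable Banach space Lipschitz embeds into $c_0$.

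The next theorem shows that A(2) fails for general Hilbertian targets, and that B(1) fails for embeddings of bounded subsets.

**Theorem C.** *There is an operator space $W$, isometric to $\ell_2$, with the following properties.*

1. *For every $E\in\mathfrak H$, the bounded subsets of $E\oplus W$ and $W$ are almost completely coarsely equivalent.*
2. *If $E\in\mathfrak H$ is not completely isomorphic to $\mathrm{MAX}$, then $E$ does not almost completely coarsely embed into $W$, and every completely bounded map $E\to W$ is compact.*
3. *The Hilbertian spaces $(R,C)_\theta\oplus W$, $0\le\theta\le1$, have pairwise almost completely coarsely equivalent bounded subsets. None of them almost completely coarsely embeds into another.*

Thus the pair of [BO] can be replaced by a continuum of Hilbertian spaces. The last theorem improves [BO, Theorem 1.4] in another direction, since the equivalence is global and the spaces are isometric.

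**Theorem D.** *Let $\omega:[0,\infty)\to[0,\infty)$ be continuous and increasing, with $\omega(0)=0$ and $\omega(t)=t$ for $t\ge1$. Suppose $\omega(t)/t$ is nonincreasing and tends to $\infty$ as $t\to0$. There are separable operator spaces $X,Y$ such that:*

1. *$X$ and $Y$ are linearly isometric as Banach spaces;*
2. *there is no almost complete real-isomorphic embedding of $X$ into $Y$;*
3. *there are bijections $f^n:X\to Y$ such that $f^n_n$ and its inverse have modulus of continuity at most $L\omega$ on the whole matrix spaces, where $L$ is absolute.*

In particular, $X$ and $Y$ are almost completely coarsely equivalent. So the complementation hypothesis in B(1) cannot be dropped, even for separable spaces. Nor can the Lipschitz modulus in B(2) be relaxed to any such $\omega$.

**Sources of the methods.** Comparing Hadamard matrices with constant matrices is the idea of [BC1]. We combine it with Hyers' iteration and with the classical use of invariant means (see [BL]). The map in Section 5 is a coordinatewise version of F. John's logarithmic spiral; related maps appear in [KP], [K1] and [CW]. The renorming in Section 6 is Kalton's [K3], as adapted to operator spaces in [B].

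## 2. Preliminaries

General references are [ER] and [P]. For $x\in M_n(X)$ and a scalar matrix $A$,
$$\max_{i,j}\|x_{ij}\|\le\|x\|\le n\max_{i,j}\|x_{ij}\|,\qquad\|A\otimes x\|=\|A\|\,\|x\|.\tag{2.1}$$
The $n\times n$ all-ones matrix $\mathbf 1_n$ has norm $n$. Padding with zeros transfers (1.1) and (S) from level $n$ to lower levels. An additive map that is bounded on the unit ball is real-linear and bounded.

For real-linear $T$, write $\|T\|_k=\|T_k\|$. We have $T=T^++T^-$, where
$$T^\pm x=\tfrac12\big(Tx\mp iT(ix)\big).$$
Here $T^+$ is linear, $T^-$ is antilinear, and $\|T^\pm\|_k\le\|T\|_k$.

Hilbert space norms are written $|\cdot|$, and $\|S\|_e$ is the essential norm of a Hilbert space operator. If $\|S\|_e>\delta$, then $|Sx|\ge\delta|x|$ on an infinite-dimensional subspace. We write $V$ for the unilateral shift on $H$.

In a space $F\in\mathfrak H$, the norm of $\sum A_i\otimes u_i$ is the same for all orthonormal families $(u_i)$. We use two consequences of homogeneity.

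**Lemma 2.1.** *Let $E,F\in\mathfrak H$ and let $S:E\to F$ be linear. If $|Sx|\ge\delta|x|$ on a subspace of dimension $k^2$, then $\|\mathrm{id}:E\to F\|_k\le\|S\|_k/\delta$.*

*Proof.* Given $x\in M_k(E)$, choose a unitary $u$ moving its entries into that subspace. There is $v\in B(H)$ with $\|v\|\le1/\delta$ such that $vSu$ fixes these entries. Now use homogeneity of $E$ and $F$. ∎

In $(R,C)_\theta$, an orthonormal column of length $n$ has norm $n^{\theta/2}$ [B, Lemma 3.3]. By symmetry, an orthonormal row has norm $n^{(1-\theta)/2}$. In $\mathrm{MAX}$ both norms equal $\sqrt n$. By Lemma 2.1, no two of these spaces are completely isomorphic.

**Lemma 2.2.** *If $F\in\mathfrak H$, every separable subspace of an ultrapower, or an iterated ultrapower, of $F$ embeds completely isometrically into $F$.*

*Proof.* The ultrapower is a Hilbert space. By Gram–Schmidt, its finite orthonormal families are represented by orthonormal families, so they have the same matrix norms as orthonormal families in $F$. Hence any linear isometry of the subspace into $F$ is a complete isometry. ∎

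Fix a free ultrafilter $\mathcal U$ on $\mathbb N$.

## 3. Proof of Theorem A

Boundedness on a large matrix ball already forces approximate additivity near zero.

**Lemma 3.1.** *Let $m=9^j$. Suppose $f:B_1(X)\to Y$ satisfies $f(0)=0$ and $\|f_m(z)\|\le b$ on $B_m(X)$. Then*
$$\|f(x+y)-f(x)-f(y)\|\le6b\,9^{-j}\qquad\text{whenever }\|x\|,\|y\|\le3^{-j}/4.$$

*Proof.* Let $(x_l)_{l\in\mathbb Z_3}$ have sum zero and norms at most $3^{-j}/2$. Put $w=e^{2\pi i/3}$. Fourier inversion gives $x_l=w^lu+w^{-l}v$ with $\|u\|,\|v\|\le3^{-j}/2$.

The $m\times m$ Fourier matrix $A=[w^{s\cdot t}]_{s,t\in\mathbb Z_3^{2j}}$ has norm $3^j$. Hence the three matrices
$$z^{(l)}=[x_{s\cdot t+l}]_{s,t}=w^lA\otimes u+w^{-l}\bar A\otimes v$$
lie in $B_m(X)$. Moreover,
$$\sum_lf_m(z^{(l)})=\mathbf 1_m\otimes\big(f(x_0)+f(x_1)+f(x_2)\big).$$
Thus $\|f(x_0)+f(x_1)+f(x_2)\|\le3b/m$. Apply this to $(x,y,-x-y)$ and to $(x+y,0,-x-y)$, and subtract. ∎

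**Proof of (1).** Suppose $(f^n)$ is an embedding of bounded subsets. Choose $r>0$ with $\rho(r)>0$. For $N\ge\max(n,r)$, the map $x\mapsto f^N(rx)-f^N(0)$ satisfies (S) at level $n$, with $a=\rho(r)$ and $b=\omega(r)$.

Conversely, assume (S). If $k<n$, then $\|f^n_k(z)\|\le b$ on all of $B_k(X)$, because $z$ is a corner of a block-diagonal matrix of norm one in $M_n(X)$. Define
$$g^j(x)=4^jf^{\,9^j+1}(4^{-j}x)\qquad(\|x\|\le4^j),$$
and put $g^j(x)=0$ otherwise. Lemma 3.1 gives
$$\|g^j(x+y)-g^j(x)-g^j(y)\|\le6b(4/9)^j\qquad\big(\|x\|,\|y\|\le\tfrac14(4/3)^j\big).\tag{3.1}$$

Let $k\le2^j$ and $x\in B_k(X)$. The matrix $4^{-j}\mathbf 1_{4^j}\otimes x$ has norm $\|x\|$ and size at most $8^j$. Its entrywise image under $f^{\,9^j+1}$ has norm $\|g^j_k(x)\|$. Therefore
$$\|g^j_k(x)\|\le b\ \text{ if }\|x\|\le1,\qquad\|g^j_k(x)\|\ge a\ \text{ if }\|x\|=1.\tag{3.2}$$

If $(x_j)$ is bounded in $X$, then $(g^j(x_j))$ is bounded. To see this, split $x_j$ into a fixed number of equal pieces in the unit ball, and use (3.1) and (3.2). So $(x_j)\mapsto[g^j(x_j)]$ defines a map $\ell_\infty(X)\to Y^{\mathcal U}$.

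This map is additive and bounded on the unit ball, hence real-linear and continuous. Its value is unchanged if $(x_j)$ is modified outside a member of $\mathcal U$. It therefore vanishes on $\mathcal U$-null sequences and induces a real-linear map
$$T:X^{\mathcal U}\to Y^{\mathcal U},\qquad T[x_j]=[g^j(x_j)].$$
Every unit vector of $M_k(X^{\mathcal U})$ is represented by unit vectors. So (3.2) shows that $T$ satisfies (1.3) on $X^{\mathcal U}$.

Fix $n$. If no $g^j$ satisfied (1.2), we could choose a violating pair $x_j,y_j\in nB_n(X)$ for each $j$. Then $T$ would violate (1.3) at $[x_j]-[y_j]$. Hence some $g^j$ serves as $h^n$.

**Proof of (2).** Suppose first that $f^n=f$ for all $n$. Lemma 3.1 then holds for every $j$, so $\|f(2x)-2f(x)\|=O(\|x\|^2)$ as $x\to0$. For fixed $x$, consecutive terms of the sequence $2^if(2^{-i}x)$ therefore differ by $O(2^{-i})$. Thus $g^j(x)$ converges in $Y$, and $T$ maps $X$ into $Y$.

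Suppose next that $Y\in\mathfrak H$. If $n>2/(a\delta)$, then $h^n$ maps each $\delta$-separated subset of $B_1(X)$ injectively onto an $a\delta/2$-separated subset of $Y$. Such sets are countable, so $X$ is separable. Apply Lemma 2.2 to the closed complex span of $T(X)$.

**Proof of (3).** Take $T:X\to Y$ from (2), and isometries $V_1,V_2\in B(H)$ with orthogonal ranges. The map $S=V_1T^++V_2JT^-$ is linear. By homogeneity and $Y=\bar Y$,
$$\tfrac a2\|x\|\le\max\big(\|T^+_kx\|,\|T^-_kx\|\big)\le\|S_kx\|\le2b\|x\|.$$
Its range is a closed infinite-dimensional subspace of $Y$, and so is completely isometric to $Y$.

**Proof of (4).** The maps $\mathrm{id}$, $J$ and $V_1+V_2J$ are complete real-linear embeddings of $F$, $\bar F$ and $F\cap\bar F$, respectively, into $F$.

Conversely, take $T:E\to F$ from (1) and (2). Put $F_1=F$, $F_2=\bar F$, $S^1=T^+$ and $S^2=JT^-$. The linear maps $S^l:E\to F_l$ have cb-norm at most $b$, and
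$$a\|x\|_{M_k(E)}\le\|S^1_kx\|_{M_k(F_1)}+\|S^2_kx\|_{M_k(F_2)}.$$
Let $D$ be the set of $l$ for which $S^l$ is not compact. By Lemma 2.1, $\mathrm{id}:E\to F_l$ is completely bounded for $l\in D$.

Apply the last inequality to $(V^N)_kx$ and let $N\to\infty$. The compact terms vanish, and homogeneity gives
$$a\|x\|_{M_k(E)}\le b\sum_{l\in D}\|x\|_{M_k(F_l)}.$$
So $D\ne\emptyset$, and $E$ is completely isomorphic to $\bigcap_{l\in D}F_l$. ∎

## 4. Proof of Theorem B

We may assume $f^n(0)=0$. By subdividing segments, we may take $\omega(t)=bt+c$, with $c=0$ in case (2). Let $n$ be a power of $2$, write $f=f^n$, and put
$$\Delta_uh=f(u+h)-f(u).$$

Let $A$ be an $n\times n$ Hadamard matrix, so that $\|A\|=\sqrt n$. Given $u,v,h\in X$, define $x,y\in M_n(X)$ by
$$(x_{ij},y_{ij})=\begin{cases}(u+h,\ u)&\text{if }A_{ij}=1,\\(v,\ v+h)&\text{if }A_{ij}=-1.\end{cases}$$
Then $x-y=A\otimes h$. The entries of $f_n(x)-f_n(y)$ are $\Delta_uh$ and $-\Delta_vh$ in the two cases.

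Repeat this with $-A$, and add the two matrices of differences. The sum is $\mathbf 1_n\otimes(\Delta_uh-\Delta_vh)$. Hence
$$\|\Delta_uh-\Delta_vh\|\le e_n(h):=\frac{2b\|h\|}{\sqrt n}+\frac{2c}n.$$

Let $\mu$ be an invariant mean on the discrete abelian group $X$. Define $S:X\to Y^{**}$ by
$$(Sh)(y^*)=\mu\big(u\mapsto y^*(\Delta_uh)\big).$$
Since $\Delta_u(h+h')=\Delta_{u+h'}h+\Delta_uh'$, the map $S$ is additive. It is bounded on the unit ball, hence real-linear. Averaging the previous estimate over $v$ gives
$$\|Sh-\Delta_uh\|\le e_n(h)\qquad(u,h\in X).\tag{4.1}$$

*Case (1).* Let $P:Y^{**}\to Y$ be a bounded projection, and put $T^n=PS$. Taking $u=0$ in (4.1) gives $\|T^nh-f(h)\|\le\|P\|e_n(h)$.

*Case (2).* Let $\mathcal F(X)$ be the real Lipschitz-free space of $X$. Every Lipschitz map $g$ from $X$ into a Banach space, with $g(0)=0$, has a real-linear extension $\hat g$ to $\mathcal F(X)$ of norm $\mathrm{Lip}(g)$. Let $\beta$ be the extension of $\mathrm{id}_X$. Since $X$ is separable, the Godefroy–Kalton theorem [GK, Theorem 3.1] gives a real-linear isometry $U:X\to\mathcal F(X)$ with $\beta U=\mathrm{id}_X$.

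Put $T^n=\hat fU:X\to Y$. By (4.1), $\mathrm{Lip}(f-S)\le2b/\sqrt n$. Since $T^n-S=\widehat{(f-S)}\,U$, we obtain
$$\|T^nh-f(h)\|\le4b\|h\|/\sqrt n.$$

In both cases, $T^n-f^n\to0$ uniformly on bounded sets as $n\to\infty$ through powers of $2$. Choose $r$ with $\rho(r)\ge2$. For fixed $k$ and large $n$, (1.1) and (2.1) give
$$1\le\|T^n_kx\|\le\omega(r)+1\qquad(x\in M_k(X),\ \|x\|=r).$$
These bounds do not depend on $k$, which proves the embedding statement.

Finally, suppose $f^n$ is onto. Every $y\in B_1(Y)$ equals $f^n(x)$ for some $x$ with $\|x\|<r$. For large $n$ we then have $\|T^nx-y\|\le1/2$, uniformly in $y$. Successive approximation shows that $T^n$ is onto. ∎

## 5. Proof of Theorem C

We transport the structure of $E\oplus\mathrm{MAX}$ along a slow spiral. On bounded matrices of bounded size, the spiral is almost linear. An infinite-dimensional linear subspace, however, contains vectors at all scales, and so it cannot avoid the $\mathrm{MAX}$ direction.

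### 5.1. The construction

Let $\mathcal H=\ell_2(\mathbb N;\mathbb C^2)=H\oplus_2H$. Inner products are linear in the first variable. Let $U(t)$ be the real rotation matrix of angle $t$, acting on $\mathbb C^2$. Define
$$\Phi^\varepsilon(x)=\big(U(\varepsilon\log|x_p|)\,x_p\big)_{p\in\mathbb N},$$
leaving zero coordinates unchanged. This is an odd bijection of $\mathcal H$, with inverse $\Phi^{-\varepsilon}$. It preserves the norm of every coordinate.

We have $\|U(s)-U(t)\|\le|s-t|$, and $st|\log(s/t)|\le\frac12|s^2-t^2|$ for $s,t>0$. Summing over coordinates gives, for $\varepsilon>0$,
$$|\langle\Phi^\varepsilon x,\Phi^\varepsilon y\rangle-\langle x,y\rangle|\le\tfrac\varepsilon2(|x|^2+|y|^2).\tag{5.1}$$

For $E\in\mathfrak H$, the norm of $M_n(E)$ is determined by its restriction to the finite-dimensional space $M_n(\ell_2^{n^2})$. By (2.1) and the Arzelà–Ascoli theorem, there is a finite set $\mathcal E_n\subset\mathfrak H$ with the following property. For each $E\in\mathfrak H$ there is $E'\in\mathcal E_n$ such that the norms of $M_n(E)$ and $M_n(E')$ are within a factor $2$ of each other.

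Let $I$ be the countable set of triples $\alpha=(n,E,l)$ with $n,l\in\mathbb N$ and $E\in\mathcal E_n$. For such $\alpha$, put
$$n_\alpha=n,\qquad\varepsilon_\alpha=\frac1{4n^3}.$$
Let $G_\alpha$ be $\mathcal H$ with the matrix norms
$$\|(x',x'')\|=\max\big\{\|x'\|_{M_k(E)},\ \|x''\|_{M_k(\mathrm{MAX})},\ \|(x',x'')\|_{M_k(\mathrm{MIN}(\mathcal H))}\big\}.$$
Its first-level norm is the Hilbert norm.

Let $\mathcal K$ be the Hilbert sum of copies $\mathcal H_\alpha$ of $\mathcal H$, for $\alpha\in I$. Write $\Phi^\alpha$ for $\Phi^{\varepsilon_\alpha}$, regarded as a map $G_\alpha\to\mathcal H_\alpha\subset\mathcal K$. Call a linear contraction $u$ from $\mathcal K$ into an operator space *admissible* if
$$\|(u\circ\Phi^\alpha)_{n_\alpha}(x)\|\le2\qquad(\alpha\in I,\ x\in B_{n_\alpha}(G_\alpha)).\tag{5.2}$$
Define $W$ to be $\mathcal K$ with the matrix norms
$$\|y\|_{M_k(W)}=\sup\{\|u_k(y)\|:u\text{ admissible}\}.$$
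Admissible maps are then complete contractions on $W$.

Every functional of norm at most one is admissible. Indeed, on $\mathcal H_\alpha$ it has the form $\langle\cdot,\Phi^\alpha\xi\rangle$ with $|\xi|\le1$. The functional $\langle\cdot,\xi\rangle$ is completely contractive on $G_\alpha$. So (5.1) bounds the left side of (5.2) by $1+n_\alpha\varepsilon_\alpha\le2$. It follows that $W$ is isometric to $\mathcal K$, and hence to $\ell_2$.

Let $W_\alpha$ be the subspace $\mathcal H_\alpha$ of $W$. For $D\subset I$, let $P_D$ be the projection onto the summands indexed by $D$. We record three facts.

**(a)** Each $P_D$ is a complete contraction on $W$, since $uP_D$ is admissible whenever $u$ is.

**(b)** Let $P_{\le d}$ be the projection onto the summands with $n_\alpha\le d$. By (2.1), the map $d^{-1}P_{\le d}:\mathcal K\to\mathrm{MAX}(\mathcal K)$ is admissible. Hence
$$\|P_{\le d}:W\to\mathrm{MAX}(\mathcal K)\|_{cb}\le d.$$
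In particular, $W_\alpha$ is completely isometric to $\mathrm{MAX}$ when $n_\alpha=1$.

**(c)** For each $\alpha=(n,E,l)$ there is an isomorphism $W_\alpha\oplus W\to W$ of cb-norm at most $2$, with completely contractive inverse. To see this, let $\sigma$ shift $\mathcal H_{(n,E,l')}$ onto $\mathcal H_{(n,E,l'+1)}$ for $l'\ge l$, and fix the other summands. Precomposition with $\sigma$ or $\sigma^*$ preserves admissibility. So the map $(z,y)\mapsto z+\sigma y$ has the required properties.

By (b) and (c), $W$ is completely isomorphic to $\mathrm{MAX}\oplus W$.

### 5.2. Equivalence of bounded subsets

**Lemma 5.1.** *Let $n=n_\alpha$ and $\Phi=\Phi^\alpha$. If all entries of $x,y\in M_n(G_\alpha)$ have norm at most $n$, then*
$$\tfrac14\|x-y\|-1\le\|\Phi_n(x)-\Phi_n(y)\|_{M_n(W)}\le2\|x-y\|+1.$$

*Proof.* Write $\varepsilon=\varepsilon_\alpha$ and $x-y=tz$, where $\|z\|=1$ and $0\le t\le2n^2$. For every unit vector $\xi$, (5.1) gives
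$$|\langle\Phi x_{ij}-\Phi y_{ij}-t\Phi z_{ij},\Phi\xi\rangle|\le\varepsilon(n^2+1+t)\le1/n.$$
Since $\Phi$ maps the unit sphere onto the unit sphere, (2.1) yields
$$\|\Phi_n(x)-\Phi_n(y)-t\Phi_n(z)\|\le1.$$
It remains to show that $\frac14\le\|\Phi_n(z)\|\le2$. The upper bound follows from (5.2).

For the lower bound, choose a complete contraction $v:G_\alpha\to M_n$ with $\|v_n(z)\|=1$ [ER, Lemma 2.3.4]. Write $v=[\langle\cdot,\xi_{rs}\rangle]$, where $|\xi_{rs}|\le1$. Define $u=[\langle\cdot,\Phi\xi_{rs}\rangle]:\mathcal K\to M_n$. This map vanishes on all summands other than $\mathcal H_\alpha$. By (5.1),
$$\|(u\circ\Phi)_k(w)-v_k(w)\|\le kn\varepsilon\le\tfrac14\qquad(k\le n,\ w\in B_k(G_\alpha)).$$
The cases $k=1$ and $k=n$ show that $u/2$ is admissible. Taking $w=z$ gives $\|\Phi_n(z)\|\ge3/8$. ∎

**Proof of C(1).** It suffices to compare $E\oplus\mathrm{MAX}\oplus W$ with $W$. Given $n$, put $N=4n$. Choose $E'\in\mathcal E_N$ approximating $E$, and let $\alpha=(N,E',1)$. Let $f^n$ be the composition
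$$E\oplus\mathrm{MAX}\oplus W\xrightarrow{\ \mathrm{id}\ }G_\alpha\oplus W\xrightarrow{\ \Phi^\alpha\oplus\,\mathrm{id}\ }W_\alpha\oplus W\xrightarrow{\ \text{(c)}\ }W.$$
The outer maps and their inverses are linear, with norm at most $4$ at level $N$. The middle map is a bijection that preserves the norm of each entry.

Lemma 5.1 therefore applies, after padding with zeros, to matrices coming from the ball of radius $n$ on either side. It gives two-sided affine estimates, with absolute constants, for $f^n_n$ and its inverse on those balls. ∎

### 5.3. Linear maps into $W$

Supports of vectors in $\mathcal K$ are subsets of $I\times\mathbb N$. Call $\zeta\in\mathcal K$ *good* if each component $P_{\{\alpha\}}\zeta$ lies in $\Phi^\alpha(0\oplus H)$. This is a coordinatewise condition. It is preserved by changes of sign and by sums of disjointly supported vectors.

**Lemma 5.2.** *Let $\zeta_1,\dots,\zeta_d$ be disjointly supported vectors of norm at most one. Suppose one of the following holds:*

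* *(i) for each $\alpha$, at most one $\zeta_j$ has a nonzero component in $\mathcal H_\alpha$;*
* *(ii) all $\zeta_j$ are good and supported in summands with $n_\alpha>d$.*

*Then $u(y)=\sum_j\langle y,\zeta_j\rangle e_j$ is a complete contraction $W\to\mathrm{MAX}$.*

*Proof.* The map $u$ is a contraction, so it suffices to check (5.2). In case (i), its restriction to each summand is a functional of norm at most one times a unit vector. We have already checked (5.2) for such functionals.

In case (ii), fix $\alpha$ with $n=n_\alpha>d$. The components of the $\zeta_j$ in $\mathcal H_\alpha$ are $\Phi^\alpha\eta_j$, where the $\eta_j\in0\oplus H$ are disjointly supported and have norm at most one. The map $v(x)=\sum_j\langle x,\eta_j\rangle e_j$ is the coordinate projection $G_\alpha\to\mathrm{MAX}$ followed by a contraction of $\mathrm{MAX}$. So it is completely contractive.

By (5.1), $|u\Phi^\alpha x-vx|\le\sqrt d\,\varepsilon_\alpha$ for $|x|\le1$. Hence the left side of (5.2) is at most $1+n\sqrt d\,\varepsilon_\alpha\le2$. ∎

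**Lemma 5.3.** *For each finite $D\subset I$ there is $s_0>0$ with the following property. For every unit vector $y\in P_D\mathcal K$ there is a good vector $\zeta$, with the same support, such that*
$$s_0\le|\zeta|\le\tfrac12,\qquad\langle y,\zeta\rangle\ge\tfrac12|\zeta|.$$

*Proof.* Put $\Lambda=2\pi\prod_{\alpha\in D}\varepsilon_\alpha^{-1}$, so that $\varepsilon_\alpha\Lambda\in2\pi\mathbb N$ for all $\alpha\in D$. For $p=(\alpha,i)$ in the support of $y$, let
$$g_p(\tau)=U\big(\varepsilon_\alpha(\tau+\log|y_p|)\big)\binom01.$$
The mean of $|\langle y_p,g_p(\tau)\rangle|^2$ over $\tau\in[-\Lambda-1,-1]$ is $|y_p|^2/2$. So some $\tau$ in this interval satisfies $\sum_p|\langle y_p,g_p(\tau)\rangle|^2\ge1/2$.

Set $\zeta_p=e^\tau|y_p|\,c_p\,g_p(\tau)$, where $|c_p|=1$ is chosen so that $\langle y_p,\zeta_p\rangle\ge0$. Since $\log|\zeta_p|=\tau+\log|y_p|$, the vector $\zeta$ is good. Its norm is $e^\tau\in[e^{-\Lambda-1},e^{-1}]$. Finally,
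$$\langle y,\zeta\rangle=e^\tau\sum_p|y_p|\,|\langle y_p,g_p(\tau)\rangle|\ge e^\tau\sum_p|\langle y_p,g_p(\tau)\rangle|^2\ge e^\tau/2.\qquad∎$$

**Proposition 5.4.** *Let $E\in\mathfrak H$ and $\lambda_k=\|\mathrm{id}:E\to\mathrm{MAX}\|_k$. For every bounded linear $S:E\to W$ and all $k\le K$,*
$$\|S\|_e\le\Big(\frac{10}{\lambda_k}+\frac{k^2}{\lambda_K}\Big)\|S\|_K.$$

*Proof.* Put $d=k^2$, $P=P_{\le d}$ and $S'=(1-P)S$. Fact (b) and Lemma 2.1 give
$$\|PS\|_e\le d\|S\|_K/\lambda_K.$$
It remains to show that $\|S'\|_e\le10\|S\|_k/\lambda_k$.

Suppose $\|S'\|_e>2\delta>0$. We construct disjointly supported vectors $\zeta_1,\zeta_2,\dots$ in the unit ball of $(1-P)\mathcal K$. They will satisfy (i) or (ii) of Lemma 5.2, together with
$$|S^*\zeta_j|\ge\delta/4.\tag{5.3}$$

*Case 1: $\|(1-P_D)S'\|>\delta$ for every finite $D\subset I$.* Passing to adjoints, choose successively finitely supported unit vectors $\zeta_j\in(1-P)\mathcal K$ with $|S^*\zeta_j|>\delta$, each avoiding the summands used earlier. Then (i) holds.

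*Case 2: $\|(1-P_D)S'\|\le\delta$ for some finite $D$.* We may assume that $n_\alpha>d$ for all $\alpha\in D$. Then $\|P_DS\|_e>\delta$.

Deleting finitely many coordinates does not change the essential norm. So there are unit vectors $x_i\in H$ and disjoint finite sets $A_i\subset D\times\mathbb N$ such that the restriction $y_i$ of $Sx_i$ to $A_i$ has norm greater than $\delta$.

Apply Lemma 5.3 to $y_i/|y_i|$. We obtain good vectors $\xi_i$, supported in $A_i$, with $s_0\le|\xi_i|\le1/2$ and
$$|S^*\xi_i|\ge\langle Sx_i,\xi_i\rangle=\langle y_i,\xi_i\rangle\ge\delta|\xi_i|/2.$$
Since $s_0>0$, we can partition $\mathbb N$ into finite blocks on each of which $\frac14\le\sum|\xi_i|^2\le1$. By the parallelogram law, on each block there are signs such that
$$\Big|S^*\sum\pm\xi_i\Big|^2\ge\sum|S^*\xi_i|^2\ge\delta^2/16.$$
Let $\zeta_j$ be the signed sum over the $j$-th block. Then (ii) and (5.3) hold.

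In either case, $(S^*\zeta_j)$ is weakly null. By (5.3), we can select $d$ of its terms whose Gram matrix is at least $(\delta/5)^2$ times the identity. Let $u:W\to\mathrm{MAX}$ be the complete contraction that Lemma 5.2 associates with the selected $\zeta_j$.

The map $uS=\sum_j\langle\cdot,S^*\zeta_j\rangle e_j$ is bounded below by $\delta/5$ on the $d$-dimensional span of the selected vectors $S^*\zeta_j$. Lemma 2.1 gives $\lambda_k\le5\|S\|_k/\delta$. Now let $2\delta$ increase to $\|S'\|_e$. ∎

**Proof of C(2) and C(3).** Let $E\in\mathfrak H$ not be completely isomorphic to $\mathrm{MAX}$. Then $\lambda_k\to\infty$, and consequently
$$\eta_K:=\min_{k\le K}\Big(\frac{10}{\lambda_k}+\frac{k^2}{\lambda_K}\Big)\longrightarrow0.$$
By Proposition 5.4, every completely bounded map $E\to W$ is compact.

The space $\bar E$ has the same numbers $\lambda_k$. For bounded real-linear $S:E\to W$, apply the proposition to the linear maps $S^+:E\to W$ and $S^-J:\bar E\to W$. Since $V^Nx\to0$ weakly, we obtain
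$$\limsup_N|SV^Nx|\le2\eta_K\|S\|_K|x|\qquad(x\in H).\tag{5.4}$$

Suppose $E$ almost completely coarsely embeds into $F\oplus W$, where $F\in\mathfrak H$ or $F=0$. The target is reflexive. By Theorem B there are constants $0<a\le b$ and real-linear maps $(A^K,S^K):E\to F\oplus W$ satisfying (1.3) for all $k\le K$.

For $x\in M_k(E)$ and $K\ge k$, (5.4) and (2.1) give
$$\liminf_N\|(A^KV^N)_kx\|\ge(a-2kb\eta_K)\|x\|.$$
Also $\|(A^KV^N)_kx\|\le b\|x\|$. Therefore the real-linear map
$$E\to(F^{\mathcal U})^{\mathcal U},\qquad x\mapsto\big[[A^KV^Nx]_N\big]_K,$$
satisfies (1.3) at every level. This is impossible for $F=0$, which proves (2).

For $E=(R,C)_\theta$ and $F=(R,C)_\gamma$, Lemma 2.2 and Theorem A(3) show that $E$ and $F$ are completely isomorphic. Hence $\theta=\gamma$. This proves the non-embedding statement in (3).

The equivalences constructed for (1) fix zero and satisfy affine bounds. They can therefore be composed after passing to larger indices, which proves the rest of (3). ∎

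## 6. Proof of Theorem D

The hypotheses make $\omega$ subadditive, with $\omega(t)\ge t$ and $\omega(ct)\le c\,\omega(t)$ for $c\ge1$. Kalton [K2, Theorem 4.6] proved that, for such an $\omega$ and any metric $d$, the Lipschitz-free space of the metric $\omega\circ d$ has the Schur property. That is, its weakly null sequences are norm null.

Apply this to the metric $\omega(|x-y|)$ on $H$. Since $t\le\omega(t)$, the identity of $H$ extends to a real-linear contraction from the free space onto $H$. After complexifying, we obtain a separable complex Schur space $\mathcal V$, a bounded linear map $Q:\mathcal V\to H$, and a map $s:H\to\mathcal V$ such that
$$Qs=\mathrm{id}_H,\qquad\|s(x)-s(y)\|\le\omega(|x-y|).$$

Let $Z_n$ be $\mathcal V$ with the matrix norms
$$\|v\|_{M_k(Z_n)}=\max\Big\{\|Q_kv\|_{M_k(R)},\ \tfrac1n\|v\|_{M_k(\mathrm{MIN}(\mathcal V))}\Big\},$$
and let $K_n=\ker Q\subset Z_n$. Then $Q:Z_n\to R$ is completely contractive. By (2.1),
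$$\|s_n(x)-s_n(y)\|_{M_n(Z_n)}\le\omega\big(\|x-y\|_{M_n(R)}\big)\qquad\text{for all }x,y\in M_n(R).$$

The map $(x,z)\mapsto s(x)+z$ is a bijection $R\oplus K_n\to Z_n$, with inverse $v\mapsto(Qv,\,v-s(Qv))$. At level $n$, both maps have modulus of continuity at most $2\omega$.

Let $Z$ be the operator space $\ell_1$-sum of countably infinitely many copies of every $Z_n$ and every $K_n$. It is separable, and it is Schur because it is an $\ell_1$-sum of Schur spaces. It is completely isomorphic, with constant $2$, to both $Z_n\oplus Z$ and $K_n\oplus Z$. Hence the bijections
$$R\oplus Z\ \cong\ R\oplus K_n\oplus Z\ \longrightarrow\ Z_n\oplus Z\ \cong\ Z\tag{6.1}$$
and their inverses have level-$n$ modulus bounded by an absolute multiple of $\omega$.

Put $G=\mathrm{MIN}(\ell_1(H))$, and define
$$X=R\oplus_1Z\oplus_1G,\qquad Y=Z\oplus_1G.$$
Property (1) holds because $H\oplus_1\ell_1(H)$ is isometric to $\ell_1(H)$. Property (3) follows from (6.1).

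For (2), let $T=(T',T''):R\to Z\oplus_1G$ be real-linear, with $a\|x\|\le\|T_nx\|\le b\|x\|$ on $M_n(R)$. Since $Z$ is Schur, $\|T'e_j\|\to0$.

The row and the column with entries $e_{N+1},\dots,e_{N+n}$ have norms $\sqrt n$ and $1$, respectively, in $M_n(R)$. Their images under $T''$ have equal norms, because transposition is isometric on matrices over a minimal operator space. Letting $N\to\infty$ gives $b/a\ge\sqrt n$. So no pair $a,b$ works for all $n$. ∎

**Remark.** By (6.1), the separable spaces $R\oplus Z$ and $Z$ are almost completely coarsely equivalent, while $R$ does not embed into the Schur space $Z$ even as a Banach space. This strengthens both [B, Theorem 1.7], which concerns bounded subsets, and [B, Theorem 1.11], which concerns spherical amplifications.
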